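\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[text={6in, 8in}, centering]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\dist}{dist}

\title[Periodic observables of position and momentum]{Joint localization and algebraic freeness for periodic observables of position and momentum}
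\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A function and its Fourier transform can be supported in periodic sets of arbitrarily small density when the product of the periods is rational. We settle the irrational case: for any two measurable periodic sets, such a function exists if and only if their densities add up to more than one. This is the simplest instance of a formula for the dimension of the space of solutions of any linear system built from periodic step functions of position and momentum. It follows that these observables satisfy no algebraic relation with each other, and that every self-adjoint polynomial in them has the same eigenvalues and multiplicities as if they were freely independent. For rational products we prove a quantitative substitute with an optimal constant. The proofs count the zeros of a determinant of translates taken along almost periods.
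\end{abstract}

\maketitle

\section{Introduction}

The uncertainty principle limits how well a quantum particle can be localized in position and in momentum at the same time. On the line, the state of the particle is a function $f \in L^2(\R)$, and the two distributions are given by $|f|^2$ and $|\widehat f|^2$. Hence, the states whose position lies with certainty in a set $X$ and whose momentum lies with certainty in a set $Y$ form the space
\begin{equation}\label{Localized}
    \mathcal E(X,Y) = \{ f \in L^2(\R) : f = 0 \text{ a.e. outside } X, \quad \widehat f = 0 \text{ a.e. outside } Y \}.
\end{equation}
The pair $(X,Y)$ is called \emph{annihilating} when this space is trivial. Deciding which pairs are annihilating is a classical problem, both in Fourier analysis \cite{HavinJoricke} and in the study of complementary observables \cite{KLPY}. Benedicks \cite{Benedicks} and Amrein and Berthier \cite{AmreinBerthier} proved that two sets of finite measure always are. There are also results for sets that become finer and finer at infinity \cite{SVW}, for lacunary spectra \cite{Kovrizhkin}, and for a set of finite measure with periodic gaps against a set of density zero \cite{AmitOlevskii}. None of them applies to two periodic sets.

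Periodic sets are in fact the standard counterexample. Suppose that $X$ has period $a$ and $Y$ has period $b$, and let $d(X)$ and $d(Y)$ be the proportions of a period that they occupy. If $1/(ab)$ is an integer, the projections
\begin{equation}\label{Projections}
    P_X f = 1_X f, \qquad \widehat{Q_Y f} = 1_Y \widehat f
\end{equation}
commute. This fact underlies the modular variables of Aharonov, Pendleton and Petersen \cite{APP}, and it produces states localized in both sets, however small these are; see Reiter and Thirring \cite{ReiterThirring}. Passing to sets with a shorter period, one gets such examples whenever $ab$ is rational. We say in that case that the periods are \emph{commensurable}. When $ab$ is irrational the construction breaks down, and the question is which pairs are then annihilating.

The closest earlier work concerns quasicrystals. Periodization relates \eqref{Localized} to the exponential systems with frequencies $\{ n \in \Z : \eta + n/a \notin Y\}$. If $Y$ has a single interval per period, these sets are simple quasicrystals, and the sampling theorems of Matei and Meyer \cite{MateiMeyer1, MateiMeyer2} give annihilation when $X$ is closed and $d(X) + d(Y) < 1$. See also \cite{OlevskiiUlanovskii, BFLT} for exponential systems that are complete on large classes of sets of small measure. As far as we know, the literature has no criterion when both sets have several intervals per period.

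In this article we answer the question for all measurable periodic sets. If $ab \notin \Q$, then
\begin{equation}\label{Criterion}
    \mathcal E(X,Y) \neq \{0\} \quad \Longleftrightarrow \quad d(X) + d(Y) > 1.
\end{equation}
The shape of the sets plays no role, and neither do the Diophantine properties of $ab$. This is a counterpart on the line of Tao's uncertainty principle for cyclic groups of prime order \cite{Tao}, which rests on Chebotarev's theorem that all minors of the Fourier matrix are nonzero.

Our main result goes well beyond two projections. Split the positions into finitely many $a$-periodic sets and the momenta into finitely many $b$-periodic sets, and consider any operator, or matrix of operators, obtained from the projections \eqref{Projections} by linear combinations and products. Examples are the Hamiltonian $\phi(x) + \psi(D)$ and the kicked evolution $e^{i\phi(x)} e^{i\psi(D)}$, where $\phi$ and $\psi$ are periodic step functions. We compute the dimension of the kernel of every such operator, and we find that it is the smallest one compatible with the densities of the sets. By work of Arizmendi, C\'ebron, Speicher and Yin \cite{ACSY}, this is the behavior of freely independent variables.

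The main tool is a Casorati determinant, that is, a determinant of translates of several entire functions. The idea of bounding a sum of codimensions by the number of zeros of such a determinant is due, for polynomials, to Guruswami and Kopparty \cite{GuruswamiKopparty}, who call it a folded Wronskian. It has recently been used to obtain rank criteria of Hall's type in finite dimensions \cite{CGGRT}. Here the degree is replaced by the exponential type, the translations are almost periods of the momentum partition, and von Neumann dimension allows us to pass from intervals to measurable sets. The form of our dimension formula is that of the non-commutative rank of a linear matrix \cite{FortinReutenauer}.

The method has limits. It decides whether a kernel is trivial, but it gives no norm inequality. It also needs both observables to take finitely many values. We do not know which eigenvalues $\phi(x) + \psi(D)$ can have for general bounded periodic $\phi$ and $\psi$.

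\section{Results and discussion}\label{SECTION_Results}

\subsection{The analytical setting}

Fix two periods $a,b>0$. The spaces that we want to measure are invariant under
\begin{equation}\label{Symmetries}
    f(x) \mapsto f(x+a) \qquad \text{ and } \qquad f(x) \mapsto e^{-2\pi i b x} f(x),
\end{equation}
and their usual dimension is either zero or infinite. We therefore use a dimension per unit area of phase space. Let $\mathcal M$ be the von Neumann algebra of the bounded operators on $L^2(\R)$ that commute with both maps in \eqref{Symmetries}. It contains $P_X$ for every $a$-periodic $X$ and $Q_Y$ for every $b$-periodic $Y$. As we recall in Lemma~\ref{LemmaTrace}, it has a faithful normal tracial state $\tau$ such that
\begin{equation}\label{TraceOfProduct}
    \tau(P_X Q_Y) = d(X)\, d(Y).
\end{equation}

\begin{defn}[Dimension]\label{DefinitionDimension}
Let $\mathcal N$ be a von Neumann algebra on a Hilbert space $H$, with a faithful normal tracial state $\tau$, and let $V$ be a finite dimensional complex Hilbert space. If the orthogonal projection $\Pi_E$ onto a closed subspace $E \subset V \otimes H$ belongs to $\operatorname{End}(V) \otimes \mathcal N$, we define
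\[
    \Dim E = (\operatorname{Tr} \otimes \tau)(\Pi_E) \in [0, \dim V].
\]
\end{defn}

Unless we say otherwise, $\mathcal N = \mathcal M$ and $V \otimes H = L^2(\R;V)$. Since $\tau$ is faithful, $\Dim E = 0$ only if $E = \{0\}$. The vector valued version of \eqref{Localized} is the following.

\begin{defn}[Periodic system]\label{DefinitionSystem}
A periodic system in $V$ consists of
\begin{itemize}
    \item a partition of $\R$ into $a$-periodic sets $X_1, \ldots, X_k$ of densities $\alpha_i > 0$, together with subspaces $L_1, \ldots, L_k \subset V$;
    \item a partition of $\R$ into $b$-periodic sets $Y_1, \ldots, Y_l$ of densities $\beta_j > 0$, together with subspaces $M_1, \ldots, M_l \subset V$.
\end{itemize}
Its solutions are the elements of $\bL \cap \bM$, where
\begin{align*}
    \bL &= \{ f \in L^2(\R;V) : f(x) \in L_i \text{ for a.e. } x \in X_i, \ i = 1, \ldots, k \}, \\
    \bM &= \{ f \in L^2(\R;V) : \widehat f(\xi) \in M_j \text{ for a.e. } \xi \in Y_j, \ j = 1, \ldots, l \}.
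\end{align*}
The \emph{excess} of a subspace $W \subset V$ is
\begin{equation}\label{Excess}
    \delta(W) = \sum_{i=1}^k \alpha_i \dim (L_i \cap W) + \sum_{j=1}^l \beta_j \dim (M_j \cap W) - \dim W.
\end{equation}
\end{defn}

The function $\delta$ takes finitely many values, and $\delta(\{0\}) = 0$.

\subsection{Results}

We begin with the precise form of \eqref{Criterion}.

\begin{thmA}\label{Theorem_Pairs}
Let $ab \notin \Q$, and let $X$ and $Y$ be measurable sets of periods $a$ and $b$. Then,
\[
    \Dim \mathcal E(X,Y) = \max \{ 0, \, d(X) + d(Y) - 1 \}.
\]
In particular, $(X,Y)$ is annihilating if and only if $d(X) + d(Y) \leq 1$.
\end{thmA}

For commensurable periods, the same threshold holds up to an error that depends on the number of intervals.

\begin{thmA}\label{Theorem_Rational}
Let $ab = q/p$, with $p$ and $q$ coprime positive integers. Let $X$ be a union of $K$ arcs modulo $a$, and let $Y$ be a union of $K'$ arcs modulo $b$. If $\mathcal E(X,Y) \neq \{0\}$, then
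\begin{equation}\label{RationalBound}
    d(X) + d(Y) \geq 1 - \frac{K K'}{q}.
\end{equation}
The constant in front of $KK'/q$ is optimal: when $KK' = q$, there are such pairs with $\mathcal E(X,Y) \neq \{0\}$ and with both densities arbitrarily small.
\end{thmA}

Theorem~\ref{Theorem_Pairs} is the case $V = \CC$ of the main theorem.

\begin{thmA}\label{Theorem_Systems}
Let $ab \notin \Q$. For every periodic system,
\[
    \Dim (\bL \cap \bM) = \max_{W \subset V} \delta(W).
\]
\end{thmA}

A first consequence is that operators with a doubly periodic step symbol obey the Frobenius--K\"onig rule. Their kernel depends only on the pattern of zeros of the symbol, whatever its other values are.

\begin{corA}\label{Corollary_Symbols}
Let $ab \notin \Q$, let $X_i$ and $Y_j$ be as in Definition~\ref{DefinitionSystem}, and let $\sigma_{ij} \in \CC$. Then,
\begin{equation}\label{Konig}
    \Dim \ker \sum_{i,j} \sigma_{ij} P_{X_i} Q_{Y_j}
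    = \max_{I,J} \Big( \sum_{i \in I} \alpha_i + \sum_{j \in J} \beta_j - 1 \Big),
\end{equation}
where $I$ and $J$ range over the sets of indices, possibly empty, such that $\sigma_{ij} = 0$ on $I \times J$. In particular, let $\phi$ and $\psi$ be step functions of periods $a$ and $b$, and let $\lambda \in \CC$.
\begin{itemize}
    \item The number $\lambda$ is an eigenvalue of $\phi(x) + \psi(D)$ if and only if $\lambda = u + v$ with
    \begin{equation}\label{AtomCondition}
        d(\{\phi = u\}) + d(\{\psi = v\}) > 1.
    \end{equation}
    \item If $\phi$ and $\psi$ do not vanish, $\lambda$ is an eigenvalue of $\phi(x)\psi(D)$ if and only if $\lambda = uv$ with $u$ and $v$ as in \eqref{AtomCondition}.
\end{itemize}
In both cases, the eigenspace is $\mathcal E(\{\phi = u\}, \{\psi = v\})$.
\end{corA}

For arbitrary polynomials we have the following extremal property.

\begin{thmA}\label{Theorem_Polynomials}
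Let $ab \notin \Q$, and let $\phi$ and $\psi$ be step functions of periods $a$ and $b$. Let $S$ and $T$ be normal elements of any von Neumann algebra with a faithful normal tracial state, having the same spectral distributions as $\phi(x)$ and $\psi(D)$, respectively. Then, for every matrix $A$ of polynomials in two non-commuting variables,
\[
    \Dim \ker A(\phi(x), \psi(D)) \leq \Dim \ker A(S,T).
\]
\end{thmA}

\begin{corA}\label{Corollary_Freeness}
Let $ab \notin \Q$.
\begin{itemize}
    \item[(i)] For partitions as in Definition~\ref{DefinitionSystem}, the algebra generated by the projections $P_{X_i}$ and $Q_{Y_j}$ is the unital algebraic free product $\CC^k * \CC^l$.
    \item[(ii)] In Theorem~\ref{Theorem_Polynomials}, suppose that $\phi$ and $\psi$ are real, that $A$ is a self-adjoint polynomial, and that $S$ and $T$ are freely independent. Then, the spectral distributions of $A(\phi(x), \psi(D))$ and $A(S,T)$ have the same atoms, with the same masses.
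\end{itemize}
\end{corA}

\subsection{Discussion of results}

Theorems~\ref{Theorem_Pairs} and \ref{Theorem_Rational} separate three regimes.
\begin{itemize}
    \item If $1/(ab)$ is an integer, $P_X Q_Y$ is the projection onto $\mathcal E(X,Y)$. By \eqref{TraceOfProduct} the dimension is $d(X)d(Y)$, which is the classical density of $X \times Y$ in phase space.
    \item If $ab = q/p$, the threshold is close to $d(X) + d(Y) = 1$ as long as $KK'$ is small compared with $q$. It can disappear once $KK'$ reaches $q$.
    \item If $ab$ is irrational, the threshold is exact for all sets. The value of $\tau(P_X Q_Y)$ is still the classical one, but exact localization occurs only when a count of dimensions forces it.
\end{itemize}

The analogy with Chebotarev's theorem is clearest for the truncated Fourier transform $f \mapsto \widehat f\,|_Y$ from $L^2(X)$ to $L^2(Y)$. Its kernel is $\mathcal E(X, \R \setminus Y)$, and the orthogonal complement of its range is the Fourier transform of $\mathcal E(\R \setminus X, Y)$. Thus, for $ab \notin \Q$, it is injective if and only if $d(X) \leq d(Y)$, and it has dense range if and only if $d(X) \geq d(Y)$.

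Corollary~\ref{Corollary_Symbols} can also be read on the lattice. Take $a = 1$, $b \notin \Q$ and real $\phi$ and $\psi$. By Section~\ref{SECTION_Auxiliary}, the operator $\phi(x) + \psi(D)$ decomposes into the quasi-periodic operators
\[
    (H_\eta c)(n) = \sum_{m \in \Z} \widehat\phi(n-m)\, c(m) + \psi(\eta + n)\, c(n), \qquad c \in \ell^2(\Z),
\]
and its spectral distribution is their density of states. Hence \eqref{AtomCondition} locates all the jumps of the integrated density of states. Here the hopping is not absolutely summable unless $\phi$ is constant, so the usual continuity argument for finite range \cite{DelyonSouillard} does not apply. Condition \eqref{AtomCondition} is the one found by Bercovici and Voiculescu \cite{BercoviciVoiculescu} for the atoms of a free additive convolution.

Finally, Theorem~\ref{Theorem_Polynomials} fails for general bounded functions. The unitaries $U_1 = e^{2\pi i x/a}$ and $U_2 = e^{2\pi i D/b}$ are uniformly distributed on the circle and satisfy $U_2 U_1 - \zeta U_1 U_2 = 0$, with $\zeta = e^{2\pi i/(ab)} \neq 1$. The same polynomial is invertible when evaluated at two commuting unitaries. By Corollary~\ref{Corollary_Freeness}, this commutation relation induces no algebraic identity between the spectral projections of $U_1$ and those of $U_2$.

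\subsection{Structure of the article}

The proofs are arranged as follows.
\begin{itemize}
    \item Section~\ref{SECTION_Auxiliary} contains standard material on periodization and dimension, and the lower bound in Theorem~\ref{Theorem_Systems}.
    \item In Section~\ref{SECTION_Determinants} we construct nonzero determinants of translates and count their zeros.
    \item In Section~\ref{SECTION_Rational} we use them to prove Theorem~\ref{Theorem_Rational}.
    \item In Section~\ref{SECTION_Irrational} we prove Theorems~\ref{Theorem_Pairs} and \ref{Theorem_Systems}. The central step is Proposition~\ref{PropIntervals}.
    \item In Section~\ref{SECTION_Freeness} we deduce Corollary~\ref{Corollary_Symbols}, Theorem~\ref{Theorem_Polynomials} and Corollary~\ref{Corollary_Freeness}.
\end{itemize}

\subsection{Notation}

For sets and functions:
\begin{itemize}
    \item All sets are Lebesgue measurable, and null pieces of a partition are discarded.
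    \item A step function is a measurable function with finitely many values. Its level sets need not be unions of intervals.
\end{itemize}

For Fourier analysis:
\begin{itemize}
    \item On the line, $\widehat f(\xi) = \int_\R f(x) e^{-2\pi i x \xi}\, dx$. The operator $\phi(x)$ multiplies $f$ by $\phi$, and the operator $\psi(D)$ multiplies $\widehat f$ by $\psi$.
    \item On $\T = \R/\Z$, which we identify with $[0,1)$, we write $e_n(x) = e^{2\pi i n x}$ and $\widehat u(n) = \int_0^1 u\, e_{-n}$.
\end{itemize}

For the periods:
\begin{itemize}
    \item The dilation $f(x) \mapsto \sqrt a\, f(ax)$ changes the periods $(a,b)$ into $(1,ab)$ and preserves densities. In the rest of the article we therefore assume that $a = 1$.
\end{itemize}

\section{Auxiliary results}\label{SECTION_Auxiliary}

In this section, $b>0$ is arbitrary. For $f \in L^2(\R)$ and almost every $\eta \in \R$, define the periodization
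\begin{equation}\label{Periodization}
    Z_\eta f = \sum_{n \in \Z} \widehat f(\eta + n)\, e_n \in L^2(\T).
\end{equation}
By Plancherel's theorem, $f \mapsto (Z_\eta f)_{\eta \in J}$ is unitary from $L^2(\R)$ onto $L^2(J;L^2(\T))$ for every interval $J$ of length one. For Schwartz functions, Poisson's formula gives
\[
    Z_\eta f(x) = \sum_{m \in \Z} f(x+m)\, e^{-2\pi i \eta (x+m)},
\]
and by density this remains true in $L^2(J \times \T)$ for all $f \in L^2(\R)$. Hence $Z_\eta (\phi f) = \phi\, Z_\eta f$ for every bounded $1$-periodic $\phi$. We apply \eqref{Periodization} to vector valued functions coordinate by coordinate.

\begin{lem}\label{LemmaTrace}
The algebra $\mathcal M$ has a faithful normal tracial state $\tau$ that satisfies \eqref{TraceOfProduct}.
\end{lem}

\begin{proof}
Let $A \in \mathcal M$. Translation by $1$ multiplies $Z_\eta f$ by $e^{2\pi i \eta}$, and this function generates $L^\infty(J)$ when $|J|=1$. Therefore $A$ is decomposable: there is an essentially unique bounded measurable family of operators $A_\eta$ on $L^2(\T)$ such that $Z_\eta A f = A_\eta Z_\eta f$. We have $Z_{\eta+n} f = e_{-n} Z_\eta f$, and the second map in \eqref{Symmetries} changes $Z_\eta f$ into $Z_{\eta+b}f$. Thus,
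\begin{equation}\label{Covariance}
    A_{\eta+n} = e_{-n} A_\eta e_n \quad (n \in \Z), \qquad A_{\eta + b} = A_\eta,
\end{equation}
where $e_{\pm n}$ act by multiplication. Define
\[
    \tau(A) = \frac1b \int_0^b \langle A_\eta e_0, e_0 \rangle \, d\eta.
\]
This is a state. It is normal because the integral over an interval $J$ with $|J| \leq 1$ equals $\langle Ah, h \rangle$, where $\widehat h = 1_J$. By \eqref{Covariance}, $\langle A_\eta e_0, e_n \rangle = \langle A_{\eta+n} e_{-n}, e_0 \rangle$. Taking squared moduli, integrating over a period and summing in $n$, we get $\tau(A^*A) = \tau(AA^*)$, so $\tau$ is tracial. If $\tau(A^*A) = 0$, then $A_\eta e_0 = 0$ for almost every $\eta$. By \eqref{Covariance}, $A_\eta$ then vanishes on every $e_n$, so $A = 0$.

Last, $(P_X)_\eta$ is the multiplication by $1_X$, and $(Q_Y)_\eta$ maps $e_n$ to $1_Y(\eta+n)\, e_n$. This gives \eqref{TraceOfProduct}.
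\end{proof}

We use two standard properties of the dimension in Definition~\ref{DefinitionDimension}; see \cite[Chapter V]{Takesaki}. The subspaces for which it is defined are stable under orthogonal complements, intersections and closed sums, and they include the kernels of matrices with entries in $\mathcal N$. If such a matrix $\Phi$ is injective on $E$, the polar decomposition gives
\begin{equation}\label{DimInvariance}
    \Dim \overline{\Phi E} = \Dim E.
\end{equation}
Also, Kaplansky's formula gives
\begin{equation}\label{Kaplansky}
    \Dim (E \cap F) + \Dim \overline{E+F} = \Dim E + \Dim F.
\end{equation}
The lower bound in Theorem~\ref{Theorem_Systems} needs nothing else, and it holds in any algebra.

\begin{lem}\label{LemmaLowerBound}
Let $(\mathcal N, \tau)$ be as in Definition~\ref{DefinitionDimension}. Let $p_1, \ldots, p_k$ and $q_1, \ldots, q_l$ be projections in $\mathcal N$ with $\sum p_i = \sum q_j = 1$, $\tau(p_i) = \alpha_i$ and $\tau(q_j) = \beta_j$. Then, for all subspaces $L_i, M_j, W \subset V$,
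\[
    \Dim \Big( \bigoplus_{i} L_i \otimes p_i H \ \cap \ \bigoplus_{j} M_j \otimes q_j H \Big) \geq \delta(W).
\]
\end{lem}

\begin{proof}
Apply \eqref{Kaplansky} to $E = \bigoplus_i (L_i \cap W) \otimes p_i H$ and $F = \bigoplus_j (M_j \cap W) \otimes q_j H$. Their dimensions are the two sums in \eqref{Excess}, and $\overline{E+F}$ is contained in $W \otimes H$, whose dimension is $\dim W$.
\end{proof}

\section{Determinants of translates}\label{SECTION_Determinants}

Let $g_1, \ldots, g_R \in L^2(0,1)$ be linearly independent, with $R \geq 1$, and suppose that $g_s$ vanishes outside an interval $J_s \subset [0,1]$. The intervals may overlap or coincide. Define the entire functions
\begin{equation}\label{EntireFunctions}
    G_s(z) = \int_0^1 g_s(x)\, e^{-2\pi i z x}\, dx,
\end{equation}
and let $G(z) \in \CC^R$ be the column vector with these entries. Given integers $n_1, \ldots, n_R$, we form the square matrix
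\begin{equation}\label{Casorati}
    B(z) = \big( G(z+n_1) \ \ G(z+n_2) \ \ \cdots \ \ G(z+n_R) \big).
\end{equation}
We first show that the translations can be chosen in a rather small set without making the determinant vanish.

\begin{prop}\label{PropNonvanishing}
Let $\mathcal B \subset \Z$ contain $0$ and generate $\Z$ as a group. Then, there are integers $n_1, \ldots, n_R$, each of them a sum of $R-1$ elements of $\mathcal B$, such that $\det B \not\equiv 0$.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the field of meromorphic functions on $\CC$. We claim that the vectors $G(\cdot + n)$, $n \in \Z$, span $\mathcal K^R$. Indeed, if $\sum_s \lambda_s G_s(n) = 0$ for all $n \in \Z$, with $\lambda_s \in \CC$, then all the Fourier coefficients of $\sum_s \lambda_s g_s$ vanish, and so every $\lambda_s$ is zero. Hence the vectors $G(n)$ span $\CC^R$. This means that some matrix of the form \eqref{Casorati} is invertible at $z=0$, and the claim follows.

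For $h \geq 0$, let $\mathcal S_h \subset \mathcal K^R$ be the span over $\mathcal K$ of the vectors $G(\cdot + n)$, where $n$ is a sum of $h$ elements of $\mathcal B$. The space $\mathcal S_0 = \mathcal K G$ has dimension one, and $\mathcal S_h \subset \mathcal S_{h+1}$ because $0 \in \mathcal B$. The translation $T_m F = F(\cdot + m)$ is an automorphism of $\mathcal K$, so it sends a subspace of $\mathcal K^R$ to a subspace of the same dimension. Moreover, $T_m \mathcal S_h \subset \mathcal S_{h+1}$ for $m \in \mathcal B$.

Suppose that $\mathcal S_{h+1} = \mathcal S_h$. Then $T_m \mathcal S_h = \mathcal S_h$ for every $m \in \mathcal B$, and therefore for every $m \in \Z$. Since $G \in \mathcal S_h$, the claim gives $\mathcal S_h = \mathcal K^R$. Thus the dimension of $\mathcal S_h$ grows at each step until it equals $R$. In particular $\mathcal S_{R-1} = \mathcal K^R$, and it suffices to extract a basis from the vectors that span this space.
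\end{proof}

The second result is the version for entire functions of the counting argument in \cite{GuruswamiKopparty}. The bound involves the lengths of the intervals, but not their positions.

\begin{prop}\label{PropZeros}
If $\det B \not\equiv 0$, then
\[
    \liminf_{N \to \infty} \frac{1}{2N} \sum_{|n| \leq N} \corank B(n) \leq \sum_{s=1}^R |J_s|.
\]
\end{prop}

\begin{proof}
Let $x_s$ be the center of $J_s$, and let $\ell = \sum_s |J_s|$. By \eqref{EntireFunctions},
\[
    \big| e^{2\pi i x_s z}\, G_s(z+n_t) \big| \leq \|g_s\|_1\, e^{\pi |J_s| |\operatorname{Im} z|}, \qquad 1 \leq s,t \leq R.
\]
Each term of the determinant has one factor from each row. Therefore, the entire function $C(z) = e^{2\pi i (x_1 + \cdots + x_R) z} \det B(z)$ is bounded by a constant times $e^{\pi \ell |\operatorname{Im} z|}$. Let $\nu(r)$ be its number of zeros in $|z| \leq r$, with multiplicities. By Jensen's formula, as $\rho \to \infty$,
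\[
    \int_1^\rho \frac{\nu(r)}{r}\, dr = \frac{1}{2\pi} \int_0^{2\pi} \log |C(\rho e^{i\vartheta})|\, d\vartheta + O(1) \leq 2 \ell \rho + O(1).
\]
Hence $\liminf_{r \to \infty} \nu(r)/(2r) \leq \ell$.

If $B(n)$ has corank $c$, we can multiply $B$ on the left by a constant invertible matrix so that $c$ of its rows vanish at $n$. Then $C$ has a zero of order at least $c$ at $n$. Thus $\nu(r) \geq \sum_{|n| \leq r} \corank B(n)$, which completes the proof.
\end{proof}

\section{Commensurable periods}\label{SECTION_Rational}

The rational case shows the argument in its simplest form, so we treat it first.

\begin{proof}[Proof of Theorem~\ref{Theorem_Rational}]
We have $a=1$ and $b = q/p$, and we may assume that both densities are smaller than one. Translating $f$ does not change $|\widehat f|$, so we may also assume that $X \cap [0,1)$ is a disjoint union of at most $K$ intervals.

Let $f \in \mathcal E(X,Y)$ be nonzero. By Section~\ref{SECTION_Auxiliary}, there is $\eta$ such that $u = Z_\eta f$ is nonzero, vanishes outside $X$, and satisfies $\widehat u(n) = 0$ whenever $\eta + n \notin Y$. Let $g_1, \ldots, g_R$ be the nonzero restrictions of $u$ to the intervals of $X$. They are linearly independent, $R \leq K$, the lengths of their intervals add up to at most $d(X)$, and
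\begin{equation}\label{Hyperplane}
    G_1(n) + \cdots + G_R(n) = \widehat u(n) = 0 \qquad \text{ if } \eta + n \notin Y.
\end{equation}

The set $\mathcal B = \{ n \in \Z : np \equiv 0 \text{ or } 1 \pmod q \}$ generates $\Z$, because it contains $q$ and an integer coprime with $q$. Its elements are congruent to $0$ or $1/p$ modulo $b$. By Proposition~\ref{PropNonvanishing}, there is a matrix \eqref{Casorati} with $\det B \not\equiv 0$ and
\[
    n_t \in \Big\{ 0, \frac1p, \ldots, \frac{R-1}{p} \Big\} + b\Z, \qquad t = 1, \ldots, R.
\]
Call a point $y$ good if $y, y+1/p, \ldots, y+(R-1)/p$ all lie outside $Y$. If $\eta + n$ is good, then by \eqref{Hyperplane} all the columns of $B(n)$ lie in one hyperplane, so $\corank B(n) \geq 1$.

As $n$ runs over $q$ consecutive integers, $\eta + n$ runs modulo $b$ over the $q$ points of $\eta + p^{-1}\Z$. An open arc of length $\ell$ that is disjoint from $Y$ contains at least $p\ell - R$ good points of this grid. The complement of $Y$ modulo $b$ consists of at most $K'$ arcs, of total length $b(1-d(Y))$. Hence, at least $q(1-d(Y)) - KK'$ of the $q$ points are good. Proposition~\ref{PropZeros} now gives
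\[
    1 - d(Y) - \frac{KK'}{q} \leq d(X),
\]
which is \eqref{RationalBound}.

For the last assertion, let $KK' = q$, and let $X = [0,\varepsilon] + K^{-1}\Z$ and $Y = [0,\varepsilon] + (b/K')\Z$. The projections $P_X$ and $Q_Y$ are Borel functions of the multiplication by $e^{2\pi i K x}$ and of the translation by $K'/b$, respectively. These two unitaries commute, because $KK'/b = p$ is an integer. Therefore $P_X Q_Y$ is the projection onto $\mathcal E(X,Y)$, and by \eqref{TraceOfProduct} it is nonzero for every $\varepsilon > 0$.
\end{proof}

\section{Incommensurable periods}\label{SECTION_Irrational}

From now on, $b \notin \Q$. We prove Theorem~\ref{Theorem_Systems} in three steps. First, when the sets $X_i$ are made of intervals, we show that a solution produces a subspace of nonnegative excess. Second, we deduce by approximation that a system with no subspace of positive excess has no nonzero solution. Third, we apply this to a quotient system and to a dual system.

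\subsection{Finite unions of intervals}

\begin{prop}\label{PropIntervals}
Consider a periodic system in which every $X_i \cap [0,1)$ is a finite union of intervals. If $\bL \cap \bM \neq \{0\}$, then there is a subspace $W \subset V$ such that $\delta(W) \geq 0$ and $L_i \cap W \neq \{0\}$ for some $i$.
\end{prop}

\begin{proof}
Let $f \in \bL \cap \bM$ be nonzero. For a finite nonempty set $\mathcal F \subset \Z$, write
\[
    Y_j^{\mathcal F} = \{ \xi \in \R : \xi + m \in Y_j \text{ for all } m \in \mathcal F \}.
\]
Translation by $1$ is ergodic on $\R/b\Z$, and there are countably many such sets. By Birkhoff's theorem, almost every $\eta$ satisfies
\begin{equation}\label{Birkhoff}
    \lim_{N \to \infty} \frac{1}{2N}\, \# \{ |n| \leq N : \eta + n \in Y_j^{\mathcal F} \} = d(Y_j^{\mathcal F}) \qquad \text{ for all } j \text{ and } \mathcal F.
\end{equation}
Also, $Z_\eta f \neq 0$ for a set of $\eta$ of positive measure. We can thus fix $\eta$ so that \eqref{Birkhoff} holds, $u = Z_\eta f$ is nonzero, and
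\begin{equation}\label{FiberConditions}
    u(x) \in L_i \ \text{ for a.e. } x \in X_i, \qquad \widehat u(n) \in M_j \ \text{ if } \eta + n \in Y_j.
\end{equation}

We first use the condition on the position. Split $[0,1)$ into finitely many intervals $I$, each contained in one of the sets $X_i$. Let $W_I$ be the smallest subspace of $V$ that contains $u(x)$ for almost every $x \in I$, and let $W = \sum_I W_I$. If $I \subset X_i$, then $W_I \subset L_i \cap W$. Since $u \neq 0$, some $L_i \cap W$ is nonzero.

Expanding $u$ on each $I$ in a basis of $W_I$, we obtain
\[
    u = \sum_{s=1}^R g_s\, v_s, \qquad R = \sum_I \dim W_I.
\]
Here the vectors $v_s$ span $W$, and each scalar function $g_s$ vanishes outside an interval $J_s$ of the partition. By the minimality of $W_I$, the functions attached to the same interval are linearly independent. Those attached to different intervals have disjoint supports, so the whole family $g_1, \ldots, g_R$ is linearly independent. Moreover,
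\begin{equation}\label{TypeBound}
    \sum_{s=1}^R |J_s| = \sum_I |I| \dim W_I \leq \sum_{i=1}^k \alpha_i \dim(L_i \cap W).
\end{equation}

We now use the condition on the momentum. Define $G$ by \eqref{EntireFunctions}, and let $\pi : \CC^R \to W$ be the surjective map $\pi(c) = \sum_s c_s v_s$. Then $\widehat u(n) = \pi(G(n))$, so \eqref{FiberConditions} gives
\begin{equation}\label{Constraint}
    G(n) \in \pi^{-1}(M_j \cap W) \qquad \text{ if } \eta + n \in Y_j.
\end{equation}
This subspace of $\CC^R$ has codimension $\kappa_j = \dim W - \dim (M_j \cap W)$.

Let $\varepsilon > 0$, and consider the set of almost periods
\[
    \mathcal B = \{ n \in \Z : \dist(n, b\Z) < \varepsilon / R \}.
\]
Since $b$ is irrational, every infinite arithmetic progression of integers is dense modulo $b$, so it meets $\mathcal B$. In particular, $\mathcal B$ meets $1 + m\Z$ for every $m \geq 2$, and thus it generates $\Z$. By Proposition~\ref{PropNonvanishing}, there is a set $\mathcal F = \{n_1, \ldots, n_R\}$ such that $\det B \not\equiv 0$ and $\dist(n_t, b\Z) < \varepsilon$ for all $t$.

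If $\eta + n \in Y_j^{\mathcal F}$, then all the columns of $B(n)$ belong to the subspace in \eqref{Constraint}, so $\corank B(n) \geq \kappa_j$. The sets $Y_1^{\mathcal F}, \ldots, Y_l^{\mathcal F}$ are disjoint. Hence, \eqref{Birkhoff} and Proposition~\ref{PropZeros} yield
\begin{equation}\label{MainInequality}
    \sum_{j=1}^l \kappa_j\, d(Y_j^{\mathcal F}) \leq \sum_{s=1}^R |J_s|.
\end{equation}
On the other hand,
\[
    d(Y_j^{\mathcal F}) \geq \beta_j - R \sup_{|y| \leq \varepsilon} d\big( Y_j \setminus (Y_j - y) \big).
\]
The supremum tends to zero with $\varepsilon$, by the continuity of translations in $L^1(\R/b\Z)$. The numbers $R$, $\kappa_j$ and $|J_s|$ do not depend on $\varepsilon$. Letting $\varepsilon \to 0$ in \eqref{MainInequality} and using \eqref{TypeBound}, we get
\[
    \sum_{j=1}^l \beta_j \big( \dim W - \dim(M_j \cap W) \big) \leq \sum_{i=1}^k \alpha_i \dim (L_i \cap W).
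\]
As $\sum_j \beta_j = 1$, this is the inequality $\delta(W) \geq 0$.
\end{proof}

\subsection{Measurable sets and the critical case}

A single solution need not survive a small change of the sets $X_i$, but the dimension of the space of solutions changes little. This removes the restriction to intervals and deals with the subspaces of excess zero at the same time.

\begin{prop}\label{PropVanishing}
If a periodic system satisfies $\delta(W) \leq 0$ for all $W \subset V$, then $\bL \cap \bM = \{0\}$.
\end{prop}

\begin{proof}
Let $0 < \varepsilon < \min_i \alpha_i$. Approximate the sets $X_i$ in measure by finite unions of intervals, remove the overlaps, and shorten the intervals slightly. This gives disjoint $1$-periodic sets $X_1', \ldots, X_k'$, with finitely many intervals per period, such that
\begin{equation}\label{Approximation}
    d(X_i \setminus X_i') < \varepsilon, \qquad \alpha_i' := d(X_i') < \alpha_i.
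\end{equation}
Form a new system by assigning $L_i$ to $X_i'$ and the subspace $\{0\}$ to the complement of $\bigcup_i X_i'$, and by keeping the $Y_j$ and the $M_j$. Denote its position space by $\bL'$ and its excess by $\delta'$.

Suppose that $\bL' \cap \bM \neq \{0\}$. By Proposition~\ref{PropIntervals}, there is $W$ with $\delta'(W) \geq 0$ and with $L_i \cap W \neq \{0\}$ for some $i$. Then, by \eqref{Approximation},
\[
    \delta(W) = \delta'(W) + \sum_{i=1}^k (\alpha_i - \alpha_i') \dim (L_i \cap W) > 0,
\]
against the hypothesis. Hence $\bL' \cap \bM = \{0\}$.

Consequently, $\bL \cap \bM$ and $\bL \cap \bL'$ are subspaces of $\bL$ with trivial intersection. The second one contains $\bigoplus_i L^2(X_i \cap X_i'; L_i)$. By \eqref{Kaplansky},
\[
    \Dim (\bL \cap \bM) \leq \Dim \bL - \Dim (\bL \cap \bL') \leq \sum_{i=1}^k d(X_i \setminus X_i') \dim L_i \leq \varepsilon k \dim V.
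\]
Since $\varepsilon$ is arbitrary and the trace is faithful, $\bL \cap \bM = \{0\}$.
\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem~\ref{Theorem_Systems}]
Let $W$ be a subspace of maximal excess. We first show that all solutions take values in $W$. In the quotient $V/W$, consider the system with the same partitions and with the subspaces $(L_i + W)/W$ and $(M_j+W)/W$. If $W \subset W' \subset V$, then $(L_i + W) \cap W' = (L_i \cap W') + W$, so
\[
    \dim \Big( \frac{L_i + W}{W} \cap \frac{W'}{W} \Big) = \dim (L_i \cap W') - \dim (L_i \cap W).
\]
The same holds for $M_j$. Hence the excess of $W'/W$ is $\delta(W') - \delta(W) \leq 0$, and by Proposition~\ref{PropVanishing} the quotient system has no nonzero solution. Every $f \in \bL \cap \bM$ projects to a solution of the quotient system, so $f$ takes values in $W$.

We may therefore replace $V$, $L_i$ and $M_j$ by $W$, $L_i \cap W$ and $M_j \cap W$. This changes neither $\bL \cap \bM$ nor the maximal excess, which is now $\delta(V)$.

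Next, consider the system with the subspaces $L_i^\perp$ and $M_j^\perp$. Its two spaces are $\bL^\perp$ and $\bM^\perp$. For every $W' \subset V$,
\[
    \dim (L_i^\perp \cap W'^\perp) = \dim V - \dim W' - \dim L_i + \dim (L_i \cap W'),
\]
and similarly for $M_j$. Since $\sum_i \alpha_i = \sum_j \beta_j = 1$, the excess of $W'^\perp$ in this system is $\delta(W') - \delta(V) \leq 0$. Proposition~\ref{PropVanishing} gives $\bL^\perp \cap \bM^\perp = \{0\}$, that is, $\bL + \bM$ is dense in $L^2(\R;V)$. By \eqref{Kaplansky}, we conclude that
\[
    \Dim (\bL \cap \bM) = \Dim \bL + \Dim \bM - \dim V = \delta(V). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem_Pairs}]
Take $V = \CC$. Assign the subspace $\CC$ to $X$ and to $Y$, and the subspace $\{0\}$ to their complements. Then $\bL \cap \bM = \mathcal E(X,Y)$, while $\delta(\{0\}) = 0$ and $\delta(\CC) = d(X) + d(Y) - 1$.
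\end{proof}

\section{Eigenvalues and algebraic freeness}\label{SECTION_Freeness}

The remaining results follow by writing a kernel as the space of solutions of a periodic system.

\begin{proof}[Proof of Corollary~\ref{Corollary_Symbols}]
Let $V = \CC^l$, with canonical basis $v_1, \ldots, v_l$, and put
\[
    L_i = \Big\{ c \in \CC^l : \sum_j \sigma_{ij} c_j = 0 \Big\}, \qquad M_j = \CC v_j.
\]
The map $\Phi f = (Q_{Y_1} f, \ldots, Q_{Y_l} f)$ is an isometry from $L^2(\R)$ onto $\bM$, and $\Phi f \in \bL$ exactly when $f$ belongs to the kernel in \eqref{Konig}. By \eqref{DimInvariance} and Theorem~\ref{Theorem_Systems}, the dimension of this kernel is $\max \delta$.

Given $W \subset V$, let $I(W) = \{ i : W \subset L_i \}$ and $J(W) = \{ j : v_j \in W \}$. Then $\sigma_{ij} = 0$ on $I(W) \times J(W)$. If $i \notin I(W)$, the space $L_i \cap W$ has codimension one in $W$, so
\[
    \delta(W) = \sum_{i \in I(W)} \alpha_i + \sum_{j \in J(W)} \beta_j - 1.
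\]
Conversely, if $\sigma_{ij} = 0$ on $I \times J$, then $W = \operatorname{span}\{ v_j : j \in J\}$ satisfies $I(W) \supset I$ and $J(W) = J$. This proves \eqref{Konig}.

Now let $X_i$ and $Y_j$ be the level sets of $\phi$ and $\psi$, and let $\phi_i$ and $\psi_j$ be the corresponding values. Apply \eqref{Konig} with $\sigma_{ij} = \phi_i + \psi_j - \lambda$, or with $\sigma_{ij} = \phi_i \psi_j - \lambda$ when no value is zero. In both cases, each row and each column of $\sigma$ has at most one zero, so a nonempty rectangle of zeros is a single pair $(i,j)$. Hence the kernel is nonzero if and only if $\alpha_i + \beta_j > 1$ for one such pair. For the pair that gives the maximum, the kernel contains $\mathcal E(X_i,Y_j)$, and the two spaces have the same dimension by Theorem~\ref{Theorem_Pairs}. Therefore they coincide.
\end{proof}

For general polynomials we use the usual linearization, with one unknown for each word.

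\begin{proof}[Proof of Theorem~\ref{Theorem_Polynomials}]
Let $\phi_i$ and $\psi_j$ be the values of $\phi$ and $\psi$, taken with densities $\alpha_i$ and $\beta_j$. By hypothesis, $S = \sum_i \phi_i p_i$ and $T = \sum_j \psi_j q_j$, with projections as in Lemma~\ref{LemmaLowerBound} acting on a Hilbert space $H$.

Suppose that $A$ has $r$ columns and degree at most $m$. Write $A = \sum_{|w| \leq m} A_w\, w$, where $w$ runs over the words in two letters $\mathsf s$ and $\mathsf t$, including the empty word, and the $A_w$ are complex matrices. Let $V$ be the space of families $c = (c_w)_{|w| \leq m}$ with $c_w \in \CC^r$, and define
\begin{align*}
    L_i &= \Big\{ c \in V : \sum_w A_w c_w = 0, \quad c_{\mathsf s w} = \phi_i\, c_w \text{ for } |w| < m \Big\}, \\
    M_j &= \big\{ c \in V : c_{\mathsf t w} = \psi_j\, c_w \text{ for } |w| < m \big\}.
\end{align*}
A family $(f_w)$ of elements of $H^r$ belongs to both $\bigoplus_i L_i \otimes p_i H$ and $\bigoplus_j M_j \otimes q_j H$ if and only if
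\[
    \sum_w A_w f_w = 0, \qquad f_{\mathsf s w} = S f_w, \qquad f_{\mathsf t w} = T f_w \qquad (|w| < m).
\]
Thus the map $\Phi f = (w(S,T) f)_w$ is a bijection from $\ker A(S,T)$ onto the intersection of these two spaces. By \eqref{DimInvariance} and Lemma~\ref{LemmaLowerBound},
\[
    \Dim \ker A(S,T) \geq \max_{W \subset V} \delta(W).
\]
The right hand side depends only on $A$ and on the two distributions. For $S = \phi(x)$ and $T = \psi(D)$, the two spaces are $\bL$ and $\bM$, and Theorem~\ref{Theorem_Systems} turns the inequality into an equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary_Freeness}]
For (i), choose real step functions $\phi$ and $\psi$ whose level sets are the $X_i$ and the $Y_j$. Let $S$ and $T$ be freely independent self-adjoint elements with the same distributions. The natural homomorphism from $\CC^k * \CC^l$ to the algebra generated by the $P_{X_i}$ and the $Q_{Y_j}$ is onto, so we must show that it is injective.

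An element of its kernel can be written as a polynomial $A$ in the generators $(\phi_i) \in \CC^k$ and $(\psi_j) \in \CC^l$, with $A(\phi(x),\psi(D)) = 0$. By Theorem~\ref{Theorem_Polynomials}, $\ker A(S,T)$ has dimension one, so $A(S,T) = 0$. Now take orthonormal bases of the elements of trace zero in $\CC^k$ and in $\CC^l$, for the weights $\alpha_i$ and $\beta_j$. The unit and the alternating products of these basis elements span $\CC^k * \CC^l$. By freeness, their images in the algebra generated by $S$ and $T$ are orthonormal for the trace. Hence $A(S,T) = 0$ forces the element to be zero.

For (ii), we use the following case of the main theorem of \cite{ACSY}. Among all pairs of self-adjoint elements of tracial von Neumann algebras with prescribed distributions, a freely independent pair minimizes $\Dim \ker (A - \lambda)$, for every self-adjoint polynomial $A$ and every $\lambda \in \R$. This gives
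\[
    \Dim \ker \big( A(S,T) - \lambda \big) \leq \Dim \ker \big( A(\phi(x), \psi(D)) - \lambda \big).
\]
Theorem~\ref{Theorem_Polynomials} gives the opposite inequality, and the two sides are the masses at $\lambda$ of the two spectral distributions.
\end{proof}

\end{document}
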